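\documentclass[11pt, oneside]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PD}{\mathrm{PD}}

\title[Euler classes of foliations on large surgeries]{On the Euler classes of taut foliations on large Dehn surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot of genus $g\geq 1$ in an integer homology $3$-sphere and let $p>7(2g-1)$. We show that for every co-oriented taut foliation on the surgered manifold $K(p/q)$, the core of the surgery is isotopic to a closed transversal or into a leaf. This confines the Euler class of the foliation to at most $4g$ explicit values.

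For knots in the $3$-sphere, we deduce that a non-integral surgery with $|p/q|>2g-1$ carries no co-orientable taut foliation with vanishing Euler class, except possibly when $|q|\in\{3,5\}$ and $p\leq 7(2g-1)$. This answers a question of Boyer, Gordon, Hu and McCoy for all but finitely many slopes in each genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a rational homology $3$-sphere, the Thurston norm says nothing about which cohomology classes are Euler classes of co-oriented taut foliations. The zero class is of special interest. A taut foliation with vanishing Euler class gives a left order on the fundamental group through its universal circle \cite{CD03,BH19}, as the $L$-space conjecture predicts. In this article we study the Euler classes of arbitrary taut foliations on Dehn surgeries.

{\bf Convention}: Slopes $p/q$ are written in lowest terms with $p>0$. We write $K(p/q)$ for the surgered manifold, $\kappa$ for the core of the surgery solid torus, and $g$ for the genus of $K$. We always assume that $g\geq 1$.

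Hu \cite{Hu23} computed the Euler class of a taut foliation which is transverse to $\kappa$, and deduced that it is non-zero when $|q|>1$ and $|p/q|>2g$. Boyer, Gordon, Hu and McCoy \cite[Theorem 1.3]{BGHM} used Heegaard Floer homology to treat all taut foliations when $q$ is even. They proved that if $K\subset S^3$, $q$ is even and $|p/q|>2g-1$, then no co-orientable taut foliation on $K(p/q)$ has Euler class zero. They then asked whether parity matters.

\begin{question}[{\cite[Question 1.8]{BGHM}}]\label{que}
Does the same conclusion hold whenever $|q|>1$ and $|p/q|>2g-1$?
\end{question}

Their obstruction does not extend to odd $q$ in general. In that case one self-conjugate $\mathrm{spin}^c$ structure has the same reduced Floer homology as occurs for large integral surgeries, and integral surgeries on the figure eight knot do carry taut foliations with Euler class zero \cite[Corollary 1.8]{Hu23}. We prove the following by a geometric argument.

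\begin{theorem}\label{thm:main}
Let $K$ be a knot in the $3$-sphere, and suppose that $|q|>1$ and $|p/q|>2g-1$. If $|q|\in\{3,5\}$, suppose also that $p>7(2g-1)$. Then no co-orientable taut foliation on $K(p/q)$ has Euler class zero.
\end{theorem}

Thus the answer to Question \ref{que} is yes for every denominator other than $3$ and $5$. In each genus, what remains is a finite list of slopes which does not depend on the knot. We have not been able to settle these slopes.

\subsection{The position of the core}
The main step is to show that, for large $p$, Hu's transversality hypothesis costs nothing. Say that a foliation has a \emph{flip} if some deck transformation interchanges two distinct leaves of the lifted foliation which are not separated in its leaf space. For instance, $\mathbb R$-covered foliations have no flips.

\begin{theorem}\label{thm:core}
Let $K$ be a knot in an integer homology $3$-sphere and let $\F$ be a co-oriented taut foliation on $K(p/q)$. Suppose that either
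\begin{enumerate}
\item[\rm (1)] $p>7(2g-1)$, or
\item[\rm (2)] $p>3(2g-1)$ and $\F$ has no flip.
\end{enumerate}
Then $\kappa$ is isotopic to a closed transversal of $\F$ or to a simple closed curve in a leaf.
\end{theorem}

Sutured manifold theory uses a surface of small genus in a similar way, to produce \emph{some} taut surface which is well placed with respect to a knot \cite{Sch89}. Here the foliation is given in advance, and it has no compact leaves.

The proof borrows the high and low discs of Gabai's thin position \cite{Gab87}, and the counting of parallel arcs and Scharlemann cycles from the theory of intersection graphs \cite{CGLS}. Calegari and Gordon \cite{CG13} applied such methods to knots of small rational genus, of which $\kappa$ is an example. As in the work of Brittenham \cite{Bri93} and Gabai \cite{Gab99} on essential laminations, the process of simplifying the knot need not terminate, and we have to analyse its limit.

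\subsection{Euler classes}
The class $\PD[\kappa]$ generates $H^2(K(p/q))\cong\Z/p$.

\begin{theorem}\label{thm:euler}
Under the hypotheses of Theorem \ref{thm:core},
\[ e(\F)=\pm(a|q|-1)\,\PD[\kappa] \]
for some odd integer $a$ with $|a|\leq 2g-1$. If $K\subset S^3$ and $|p/q|>2g-1$, then we can take $a\neq -(2g-1)$.
\end{theorem}

This restricts all Euler classes, for either parity of $q$, and its first part is not limited to $S^3$ or to $|p/q|>2g-1$. We will see that a counterexample to Question \ref{que} would have to be a foliation with a flip. The next corollary removes the transversality hypothesis from \cite[Theorem 1.12(2)]{Hu23} for knots in homology spheres.

\begin{corollary}\label{cor:dense}
For any knot $K$ of positive genus in an integer homology $3$-sphere, the set of slopes for which $K(p/q)$ has a co-orientable taut foliation with Euler class zero is nowhere dense.
\end{corollary}

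\begin{corollary}\label{cor:genusone}
Let $K\subset S^3$ have genus one, and let $p\geq 8$ and $|p/q|>1$. Then every co-oriented taut foliation on $K(p/q)$ has Euler class $\pm(|q|-1)\PD[\kappa]$.
\end{corollary}

Every rational surgery on the figure eight knot has a co-orientable taut foliation \cite{Rob01}. So for this knot and these slopes, Corollary \ref{cor:genusone} determines the set of Euler classes completely.

\subsection*{Plan of the paper}
In \S\ref{sec:prelim} we collect facts about taut foliations. In \S\ref{sec:fold} we simplify the core along a Seifert surface and describe the limit of this process. Theorem \ref{thm:core} is proved in \S\ref{sec:count} by counting arcs in the Seifert surface. The remaining results are deduced in \S\ref{sec:euler}.

\section{Taut foliations on rational homology spheres}\label{sec:prelim}

From now on $M=K(p/q)$ with $p>2$, $G=\pi_1(M)$, and $\F$ is a co-oriented taut foliation on $M$, with lift $\widetilde\F$ to the universal cover. No transverse smoothness is assumed. In \S\S\ref{sec:fold}--\ref{sec:count}, transversality and general position are understood in foliation charts \cite{Sol84}. When tangent planes are needed we isotope $\F$ to have smooth leaves, as usual \cite{Cal01,CKR19}. We use three standard facts.

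\begin{enumerate}
\item[(F1)] The group $G$ is torsion-free, the leaves of $\widetilde\F$ are properly embedded planes, and a transversal meets each of them at most once \cite[Chapter 4]{Cal07}.
\item[(F2)] The leaves without holonomy meet every transversal in a residual set \cite{EMT77}.
\item[(F3)] Since $b_1(M)=0$, $\F$ has no invariant transverse measure, so its leaves may be taken to be hyperbolic \cite{Can93}. There is then a universal circle \cite[Theorem 6.2]{CD03}. This is a circle with a $G$-action and an equivariant family of monotone maps $\phi_L$ onto the ideal boundaries of the leaves $L$ of $\widetilde\F$. If no transversal joins $L$ to $L'$, then the core of $\phi_{L'}$ lies in the closure of a single gap of $\phi_L$.
\end{enumerate}

Here a gap of $\phi_L$ is a maximal open interval on which it is constant, and the core is the complement of the gaps. The next lemma is a familiar consequence; compare \cite{Kano}.

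\begin{lemma}\label{lem:stab}
If $L\neq L'$ are non-separated leaves of $\widetilde\F$, then the subgroup of $G$ stabilising both is cyclic.
\end{lemma}

\begin{proof}
No transversal joins $L$ to $L'$. The subgroup preserves the gap of $\phi_L$ whose closure contains the core of $\phi_{L'}$, so it fixes an ideal point of $L$. A torsion-free Fuchsian group with a fixed ideal point is cyclic.
\end{proof}

\section{Folding the core along a Seifert surface}\label{sec:fold}

Throughout \S\S\ref{sec:fold}--\ref{sec:count} we assume that $\kappa$ is isotopic neither to a closed transversal nor into a leaf.

\subsection{Positions}
Extend a genus $g$ Seifert surface radially across the surgery solid torus. This gives a map $\Sigma\to M$ which embeds the interior of $\Sigma$ in $M\setminus\kappa$ and restricts to a $p$-fold covering $\partial\Sigma\to\kappa$. The $p$ local pieces of $\Sigma$ along an arc of $\kappa$ are its \emph{sheets}. Loops in $\Sigma$ are null-homologous in $M$, and $[\kappa]$ generates $H_1(M)=\Z/p$. Hence:
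\begin{equation}\label{eq:hom}
\text{a path in $\Sigma$ between distinct lifts of a point of $\kappa$ is a non-trivial loop in $H_1(M)$.}
\end{equation}

A \emph{position} is an isotoped copy of the pair $(\kappa,\Sigma)$ with the following properties.
\begin{enumerate}
\item The knot consists of $2n$ transverse arcs, called \emph{strands}, separated by $2n$ arcs in leaves, called \emph{turns}. The strands alternately ascend and descend, so the turns are alternately maxima and minima. The number $n\geq1$ is as small as possible.
\item The surface $\Sigma$ is transverse to $\F$ except at finitely many interior centres and saddles. Along each turn, each sheet leaves the leaf to one side, and at least one sheet leaves to the side containing the two adjacent strands.
\item The centres, saddles and turns lie in distinct leaves, each without holonomy. We call these leaves \emph{singular}.
\end{enumerate}
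Positions exist by general position and (F2). We also use the words strand and turn for their lifts to $\partial\Sigma$. Points and leaves are \emph{generic} if they avoid the singular leaves. The foliation induced on $\Sigma$ is oriented. Its leaf through a generic boundary point is either a ray or a properly embedded arc, called a \emph{leaf arc}, which joins an ascending strand to a descending one.

Let $\Delta\subset\Sigma$ be a disc bounded by arcs of $\partial\Sigma$, generic leaf segments and transversals. By (F1), no leaf in $\Delta$ crosses a transversal twice. So all leaves in $\Delta$ are compact, and the leaf space of $\Delta$ is a finite tree $T_\Delta$. The co-orientation orients its edges, and strands map to it monotonically.

Two generic leaf arcs belong to the same \emph{ribbon} if they cobound a disc whose two sides in $\partial\Sigma$ contain no turns. A ribbon matches an interval in one strand with an interval in another. Fix an arc $\beta_0$ of a ribbon, and let $\beta$ be any other. The disc between them lies on one side of $\beta$, so a short transversal which crosses $\beta$ twice must cross $\beta_0$ in between. The arcs of the ribbon therefore have bounded length. Consequently the matching extends to the closed intervals, and matched points are joined in $\Sigma$ by paths lying in leaves of $\F$. At an end of the ribbon, the limiting path meets a saddle or a turn.

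\subsection{Bigons and strips}
A \emph{bigon} is a disc cut off from $\Sigma$ by a generic leaf arc, and its \emph{base} is its intersection with $\partial\Sigma$. It is a bigon \emph{at} the turn $\tau$ if its base contains exactly one turn, which lies over $\tau$. In this case the two halves of the base have the same image in the tree, so every generic point of the base is an end of a smaller bigon at $\tau$.

Let $V(\tau)$ be the union of the images in the knot of the interiors of the bases of bigons at $\tau$. By (2), it is an open arc containing $\tau$. Its points on the two sides of $\tau$ are \emph{paired}: two points are paired if, after lifting $V(\tau)$, they lie in the same leaf of $\widetilde\F$.

\begin{lemma}\label{lem:disjoint}
The closures of the arcs $V(\tau)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
It suffices to consider the maximum $\tau$ and the minimum $\tau'$ at the ends of a strand $s$.

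Suppose first that $V(\tau)$ and $V(\tau')$ overlap in $s$. Choose bigons $E$ at $\tau$ and $E'$ at $\tau'$ which end over a common generic point of $s$. If $n=1$, their bases might overlap in the other strand. In that case, replace them by the smaller bigons ending over a generic point of that overlap. Now the images of the bases have disjoint interiors, and $E$ and $E'$ are disjoint in $\Sigma$. Sliding the knot across both replaces the two bases by a path in a leaf. Either the knot now lies in a leaf, or this path joins two strands with the same direction and can be tilted to be transverse. The latter reduces $n$ or produces a closed transversal. All of these are excluded.

So no two of the arcs overlap. Suppose that the closures of $V(\tau)$ and $V(\tau')$ share a point of $s$. This point is the end of a ribbon of bigon arcs at $\tau$, and of one at $\tau'$. The two limiting paths lie in one leaf, so by (3) they meet the same saddle or turn $w$.

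Suppose that $w$ is a turn, say a maximum. The bigon arcs at $\tau'$ approach $w$ from below. In every sheet, a leaf passing just below $w$ ends on a strand adjacent to $w$. So $V(\tau')$ overlaps $V(w)$, a contradiction.

Thus $w$ is a saddle, approached from above by one ribbon and from below by the other. If a separatrix returned to $w$, the two limiting paths would have the same two ends in $\partial\Sigma$. This is impossible, since $\partial\Sigma$ has more than two turns. So each path consists of two separatrices, and the paths share exactly one. The other two separatrices form an arc in a leaf, which cuts off a disc whose base contains exactly two turns. This base does not overlap itself in the knot, because $V(\tau)$ and $V(\tau')$ do not overlap. Sliding across the disc gives the same contradiction as before.
\end{proof}

Let $\Delta$ be a disc as above and let $J\subset\partial\Delta\cap\partial\Sigma$ be an arc with generic ends. Its image in $T_\Delta$ may backtrack at each turn $\tau$. The backtracking is realised by bigons, so it takes place in the closure of $V(\tau)$. By Lemma \ref{lem:disjoint}, cancelling it leaves a non-degenerate part of each strand which lies wholly in $J$. What remains is a geodesic of $T_\Delta$. We draw two conclusions.

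\begin{enumerate}
\item[(B1)] The base of every bigon contains exactly one turn, since it maps to a closed path.
\item[(B2)] If neither end of $J$ is joined by its leaf to another point of $J$, then the turns of $J$ correspond bijectively to the points where the geodesic changes between ascending and descending.
\end{enumerate}

A \emph{strip} is a disc between two parallel essential generic leaf arcs. Its two sides in $\partial\Sigma$ reduce to the same geodesic. By (B2), their turns are matched in order, maxima with maxima and minima with minima. The strip is crossed by a chain of ribbons, one for each pair of matched strands. Every generic point of a side which is not in the base of a bigon is an end of an arc in one of these ribbons.

A \emph{rectangle} is a strip with one turn on each side. If these lie over $\tau$ and $\tau^*$, the two ribbons of the rectangle end at a common point of its tree, the \emph{ridge}. Beyond the ridge, the sides lie in $V(\tau)$ and $V(\tau^*)$. The rectangle is \emph{self-paired} if $\tau=\tau^*$.

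\subsection{Folding}
Let $E$ be a bigon at $\tau$ whose leaf arc $\beta$ lies in a leaf without holonomy. Slide the knot across $E$, so that $\beta$ replaces the base, and drag $\Sigma$ along. The disc $E$ disappears from its own sheet, and a parallel copy of $E$ is attached to each of the other sheets. After perturbing the copies we obtain a new position, whose strands are subarcs of the old ones. We say that the base has been \emph{removed}. A generic leaf of $\Sigma$ which ran into the base now continues across a copy of $E$, and re-enters the same sheet at the paired point. The other generic leaf arcs keep their ends and their isotopy classes.

Start with a position $P_0$, and perform such moves at each turn in rotation to get positions $P_1,P_2,\ldots$. At step $j$, choose the bigon so that its base covers the current $V(\tau)$ except for two arcs of length less than $1/j$. From now on, generic means generic for every $P_j$. By induction on $j$ we have:

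\begin{enumerate}
\item[$(*)$] Suppose that generic leaf arcs of $P_0$, joined end to end across pairs of points removed by stage $j$, form an arc whose ends have not been removed. Then this arc is isotopic to a leaf arc of $P_j$ with the same ends.
\end{enumerate}

Let $V_j(\tau)$ be the open arc of the original knot consisting of the part removed at $\tau$ by stage $j$, together with the points of the strands which lie in $V(\tau)$ for $P_j$. For fixed $j$, these arcs have disjoint closures by Lemma \ref{lem:disjoint}. They increase with $j$, because a bigon persists until its ends are removed. Put
\[ W(\tau)=\bigcup_j V_j(\tau). \]
The $W(\tau)$ are disjoint open arcs, and each point of $W(\tau)$ is eventually removed. We say that $\tau$ is \emph{attained} if $W(\tau)=V_j(\tau)$ for some $j$.

From here on, all ribbons, strips and rectangles are those of $P_0$. Let $R$ be a ribbon meeting a strand $s$, let $\tau$ be a turn at an end of $s$, and let $o$ be the end of the interval $R\cap s$ farther from $\tau$. We say that $R$ is \emph{safe for $\tau$} if $o\notin W(\tau)$, and moreover $o\notin\overline{W(\tau)}$ when $\tau$ is attained. For example:
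\begin{equation}\label{eq:safe}
\text{$R$ is safe for $\tau$ if $o\in\overline{V_0(\tau')}$, where $\tau'$ is the turn at the other end of $s$.}
\end{equation}
A rectangle is \emph{safe} if each of its ribbons is safe for at least one of its two turns.

\begin{lemma}\label{lem:match}
The two ribbons of a safe rectangle with turns $\tau,\tau^*$ match the ends of $W(\tau)$ with the ends of $W(\tau^*)$.
\end{lemma}

\begin{proof}
Say that the turns are maxima. Above the ridge, the sides lie in $W(\tau)$ and $W(\tau^*)$. Descend from the ridge along both ribbons. While we remain in $W(\tau)$ and $W(\tau^*)$, the ribbons carry paired points to paired points, since all four lie in one leaf of $\widetilde\F$. By safety, neither ribbon ends before one of $W(\tau)$, $W(\tau^*)$ does. Say that $W(\tau)$ ends at level $t$, and suppose that $W(\tau^*)$ continues below $t$.

At some stage $j$, the points at $\tau^*$ down to slightly below level $t$ have been removed. Take the arcs of the two ribbons at any generic level between $t$ and the ridge, and join them across $\tau^*$. The resulting arc cuts off a disc containing the single turn $\tau$. By $(*)$, $V_j(\tau)=W(\tau)$, so $\tau$ is attained.

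Safety now shows that both ribbons continue below level $t$. The points just outside $W(\tau)$ have not been removed at stage $j$, since the closures of the arcs $V_j$ are disjoint. So the same construction gives a bigon of $P_j$ at $\tau$ which reaches below level $t$. This contradicts the definition of $W(\tau)$.
\end{proof}

\subsection{The limit graphs}
Let $\Gamma^+$ be the graph whose vertices are the $2n$ strands of the knot, and whose edges are the ribbons of the safe rectangles at maxima. Define $\Gamma^-$ in the same way using minima. Two ribbons joining the same strands are \emph{homotopic} if their arcs are homotopic in $M$, with the ends allowed to slide along the strands.

Let $\Theta$ be a connected subgraph of $\Gamma^\pm$. Represent each vertex by the end of the relevant $W(\tau)$ on that strand. By Lemma \ref{lem:match}, each edge is then represented by a path in a leaf, so $\Theta$ maps into a single leaf of $\F$. The other ribbons of the same rectangles form the \emph{opposite} graph $\Theta'$.

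Lift an arc $\overline{W(\tau)}$ with an end in $\Theta$, and let $L,L'$ be the leaves of $\widetilde\F$ through its two ends. They are limits of the leaves through paired points, so they are equal or non-separated. The rectangles give homotopies from loops in $\Theta$ to loops in $\Theta'$. Therefore the image $H\leq G$ of $\pi_1(\Theta)$ stabilises both $L$ and $L'$.

We need to know that $\Theta$ can be taken to be embedded in its leaf whenever $L\neq L'$ or $\Theta$ has two vertices. If the leaf is non-singular for $P_0$, the edges are already leaf arcs with disjoint interiors. If it is singular, it has no holonomy. We can then slide $\Theta$ along its ribbons into a nearby generic leaf, provided that all of them extend to the same side. They all extend towards the turns, unless some ridge lies at the level of $\Theta$. In that event $L=L'$, and both turns of that rectangle are attained. If $\Theta$ has two vertices, safety then shows that all the ribbons extend to the other side. When $L=L'$, this slides $\Theta$ and $\Theta'$ into the same nearby leaf.

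\begin{lemma}\label{lem:flip}
If there is a safe self-paired rectangle at $\tau$, then the leaves $L,L'$ through the ends of a lift of $\overline{W(\tau)}$ are distinct, and some element of $G$ interchanges them. In particular, $\F$ has a flip.
\end{lemma}

\begin{proof}
Let $P$ be the path $\overline{W(\tau)}$, running from $b$ to $b'$. The rectangle gives leaf paths $\varepsilon$ from $b$ to $b'$ and $\varepsilon'$ from $b'$ to $b$, with $\varepsilon\simeq P\varepsilon'P$. Put $x=P\varepsilon'\in G$. Then $xL=L'$ and $x^2=\varepsilon\varepsilon'$ stabilises $L$, so $x$ interchanges $L$ and $L'$. Also $x\neq1$ by \eqref{eq:hom}.

Suppose that $L=L'$. After sliding if necessary, $x$ lies in the fundamental group of a leaf in which $x^2$ is represented by a simple closed curve. In an orientable surface, such a curve is trivial or is not a proper power. Since $G$ is torsion-free and $x\ne1$, this is impossible.
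\end{proof}

\begin{lemma}\label{lem:cycles}
The graphs $\Gamma^\pm$ have the following properties.
\begin{enumerate}
\item[\rm (1)] The edges of $\Gamma^+$ joining two given strands fall into at most two homotopy classes. The same holds for $\Gamma^-$.
\item[\rm (2)] Suppose that there is a safe self-paired rectangle at $\tau$, and let $\Gamma$ be the corresponding graph $\Gamma^\pm$. Then a strand adjacent to $\tau$ does not lie on an embedded cycle of length at least four in $\Gamma$ in which every two consecutive vertices are joined by two non-homotopic edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be the subgraph in question. We claim that $H$ is cyclic. If $L\neq L'$, this is Lemma \ref{lem:stab}. By Lemma \ref{lem:flip}, that covers (2), and also (1) when the two strands are joined by a turn of the relevant type.

In the remaining case, $L=L'$ and the graphs $\Theta,\Theta'$ have no vertex in common. They are then disjoint embedded graphs in one leaf. They have disjoint connected $H$-invariant lifts to a leaf of $\widetilde\F$, which is a hyperbolic plane. If $H$ is not cyclic, it contains hyperbolic elements $h,h'$ with crossing axes. An $h$-invariant path in the first lift then meets an $h'$-invariant path in the second, a contradiction. This proves the claim.

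Write $H=\langle c\rangle$. An embedded cycle in $\Theta$ is a simple closed curve in a leaf, so it represents $1$ or $c^{\pm1}$. Three pairwise non-homotopic edges between two vertices would give three exponents $\pm1$ with sum zero, which proves (1). In (2), exchanging one edge of the cycle for its companion changes the exponent by $\pm1$. Making these exchanges independently gives embedded cycles with at least five different exponents, which is impossible.
\end{proof}

\section{Counting arcs in the Seifert surface}\label{sec:count}

\subsection{Bands}
We first choose a good point on each strand.

\begin{lemma}\label{lem:z}
Each strand $s$ of the knot contains a generic point $z$, lying in no $V_0(\tau)$, such that every ribbon containing an arc from a lift of $z$ is safe for both turns at the ends of $s$.
\end{lemma}

\begin{proof}
Let $\tau$ and $\tau'$ be the maximum and minimum at the ends of $s$. The complement of $W(\tau)\cup W(\tau')$ in $s$ is a non-empty closed interval. If it is non-degenerate, take $z$ in its interior.

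Otherwise it is a point $b$. By Lemma \ref{lem:disjoint}, $\tau$ and $\tau'$ are not both attained. Say that $\tau$ is not. Take $z$ slightly above $b$ and outside $V_0(\tau)$. By (B1), every leaf arc from a lift of $z$ is essential. There are only finitely many ribbons of essential arcs. So if $z$ is close enough to $b$, every ribbon through a lift of $z$ extends down to $b$, and hence is safe for $\tau$. It is safe for $\tau'$ because $z\notin\overline{W(\tau')}$.
\end{proof}

Fix a strand $s$ and such a point $z$. The lifts of $z$ are the initial points of $p$ distinct leaves in $\Sigma$, each an essential arc or a ray. A ray crosses some short transversal twice, so it meets a closed transversal in $\Sigma$. Proceeding inductively, choose disjoint closed transversals in the interior of $\Sigma$ which meet all of these rays. They are essential by (F1).

Cut $\Sigma$ along them, and let $\Sigma_z$ be the component containing $\partial\Sigma$. Then $\chi(\Sigma_z)\geq 1-2g$. Truncating the $p$ leaves gives $p$ disjoint essential arcs in $\Sigma_z$. We call a parallelism class of these arcs a \emph{band at $s$}, and the number of arcs in it the \emph{multiplicity} of the band. The multiplicities add up to $p$.

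\begin{lemma}\label{lem:bands}
An arc which ends on a closed transversal is alone in its band. Moreover $\chi(\Sigma_z)<0$, and there are at most $3(2g-1)$ bands at $s$.
\end{lemma}

\begin{proof}
Two parallel arcs ending on a transversal would cobound a disc with one side in the transversal and one side $J$ in $\partial\Sigma$. The first side maps to a monotone geodesic in the tree. The side $J$ joins two lifts of $z$, so it contains a turn, contradicting (B2). In particular $\Sigma_z$ is not an annulus. It therefore holds at most $-3\chi(\Sigma_z)$ disjoint non-parallel essential arcs.
\end{proof}

Consider a band of multiplicity at least two, with arcs $e_0,e_1,\ldots$ in order. Its outermost arcs bound a strip. Every rectangle in this strip is safe. Indeed, Lemma \ref{lem:z} applies to the two outermost ribbons, and \eqref{eq:safe} applies to the others.

The matching of the two sides of the strip covers a reflection $\rho$ of the cyclically ordered set of strands of the knot. It exchanges ascending and descending strands, and each $e_i$ joins $s$ to $\rho(s)$. Every lift of $z$ on a side of the strip is an end of some $e_i$. So the lifts of $z$ belonging to $e_0,e_1,\ldots$ lie alternately on the two sides. Between $e_i$ and $e_{i+2}$, each side goes exactly once around the knot.

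\begin{lemma}\label{lem:three}
In a band of multiplicity at least two, the following hold.
\begin{enumerate}
\item[\rm (1)] There is a safe self-paired rectangle between $e_i$ and $e_{i+1}$.
\item[\rm (2)] Two ribbons of the strip which meet a strand $t$ on opposite sides of the strip are not homotopic. Nor are $e_i$ and $e_{i+2}$.
\item[\rm (3)] The multiplicity is at most three.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider two ribbons which meet $t$ on opposite sides. Between them, the two sides of the strip project to the same path $P$ from $t$ to $\rho(t)$, and their turns are matched in opposite orders. The number of turns in $P$ is odd, so the middle one is matched with itself. Taking $t=s$ proves (1).

Let $\varepsilon,\varepsilon'$ be arcs of the two ribbons, with $\varepsilon$ directed from $t$ to $\rho(t)$ and $\varepsilon'$ from $\rho(t)$ to $t$. The strip gives $\varepsilon\simeq P\varepsilon'P$, so $\varepsilon\varepsilon'=(P\varepsilon')^2$. The loop $P\varepsilon'$ is non-trivial by \eqref{eq:hom}, so its square is non-trivial by (F1). The arcs $e_i$ and $e_{i+2}$ differ in homology by $\pm2[\kappa]\neq0$. This proves (2).

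Suppose that the band contains $e_0,\ldots,e_3$. Say that the first turn met on entering the strip from the lift of $z$ on $e_0$ is a maximum. Then there are rectangles at maxima immediately after $e_0$, before $e_1$ and after $e_2$. So the ribbons of $e_0,e_1,e_2$ are edges of $\Gamma^+$ joining $s$ to $\rho(s)$. They are pairwise non-homotopic by (2), contrary to Lemma \ref{lem:cycles}(1).
\end{proof}

Lemmas \ref{lem:bands} and \ref{lem:three} already give $p\leq9(2g-1)$. To improve this we examine \emph{triple} bands, those of multiplicity three. Each side of a triple band at $s$ goes once around the knot. By Lemma \ref{lem:three}(2), its ribbons have the following properties.
\begin{enumerate}
\item[(T1)] If $t\notin\{s,\rho(s)\}$, two non-homotopic ribbons join $t$ to $\rho(t)$, and each is an edge of both $\Gamma^+$ and $\Gamma^-$.
\item[(T2)] Three pairwise non-homotopic ribbons join $s$ to $\rho(s)$. The middle one is an edge of both graphs. Of the other two, one is an edge of $\Gamma^+$ and the other is an edge of $\Gamma^-$.
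\end{enumerate}

\subsection{Several maxima}

\begin{lemma}\label{lem:n2}
If $n\geq2$, then $p\leq 6(2g-1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bands}, it suffices to find a strand with no triple band. Suppose that there is a triple band at $s$ with reflection $\rho$, and another at some $t\notin\{s,\rho(s)\}$ with reflection $\rho'$.

Suppose that $\rho=\rho'$. By (T1) for the first band and Lemma \ref{lem:cycles}(1), every edge of $\Gamma^+$ or $\Gamma^-$ joining $t$ to $\rho(t)$ lies in one of two homotopy classes. This contradicts (T2) for the second band.

Suppose that $\rho\neq\rho'$. Then $\rho(u)\neq\rho'(u)$ for every strand $u$. So each orbit of the group generated by $\rho$ and $\rho'$ forms a cycle of even length at least four. By (T1) and (T2), consecutive strands in this cycle are joined by two non-homotopic edges, both in $\Gamma^+$ and in $\Gamma^-$. Take the orbit of a strand adjacent to the turn given by Lemma \ref{lem:three}(1). This contradicts Lemma \ref{lem:cycles}(2).
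\end{proof}

\subsection{One maximum}

\begin{lemma}\label{lem:n1}
If $n=1$, then $p\leq 7(2g-1)$.
\end{lemma}

\begin{proof}
Let $s$ be the ascending strand and $s'$ the descending one, and consider the bands at $s$. We may assume that some band is triple. By (T2) and Lemma \ref{lem:cycles}(1), there are three distinct homotopy classes $A,B,D$ of arcs from $s$ to $s'$ such that every edge of $\Gamma^+$ has class $A$ or $B$, and every edge of $\Gamma^-$ has class $B$ or $D$.

Consecutive arcs of a band bound a single rectangle. So the classes of the arcs in a band of multiplicity at least two are, in order and up to reversal, $(A,B)$, $(B,D)$ or $(A,B,D)$. Each band has two outer faces. Call a face \emph{heavy} if the band has multiplicity at least two and the arc on that face has class $A$ or $D$. With respect to the co-orientation, heavy faces of class $A$ face down and those of class $D$ face up.

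Give heavy faces weight $3/2$ and all other faces weight $1/2$. The weight of each band is then its multiplicity. Add arcs of weight zero to cut the complement of the bands in $\Sigma_z$ into $-2\chi(\Sigma_z)\leq2(2g-1)$ hexagons. A hexagon has weight at most $7/2$ unless it has three heavy faces. It therefore suffices to rule out such a hexagon.

Its three arcs in $\partial\Sigma$ contain no lift of $z$ in their interiors. Orient them along the knot. At a face which faces up, one of these arcs departs from $z$ and another arrives on $s'$. At a face which faces down, one departs from $s'$ and another arrives at $z$. By symmetry we may assume that at least two of the faces face up.

If all three face up, each of the three arcs is the path $P$ from $s$ over the maximum to $s'$. Then $(PD^{-1})^3=1$ in $G$. But $PD^{-1}\neq1$ by \eqref{eq:hom}, contradicting (F1).

Otherwise the faces are $F_1,F_2,F_3$ in cyclic order, where only $F_3$ faces down. The arc $J_1$ from $F_1$ to $F_2$ contains just a maximum. The arc $J_2$ from $F_2$ to $F_3$ contains a maximum followed by a minimum. The arc from $F_3$ to $F_1$ contains no turn. By (B2), the three arcs reduce to the sides of a tripod in the tree of the hexagon, and the side opposite $F_2$ is monotone.

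Follow $J_2$, and the reverse of $J_1$, away from $F_2$. They run together to the centre of the tripod, where $J_2$ leaves upwards and $J_1$ leaves downwards. If they arrived there ascending, $J_1$ would have its only turn at the centre, and $J_2$ would have none. So they arrive descending. Their maxima are thus matched before the centre, and the minimum of $J_2$ occurs at the centre. Hence $F_2$ bounds a rectangle at the maximum. One ribbon of this rectangle contains $F_2$ and is safe by Lemma \ref{lem:z}. The other is safe by \eqref{eq:safe}. So $F_2$ gives an edge of $\Gamma^+$ of class $D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Suppose that the conclusion fails, so that \S\S\ref{sec:fold}--\ref{sec:count} apply. Lemmas \ref{lem:n2} and \ref{lem:n1} give $p\leq7(2g-1)$. If $p>3(2g-1)$, then some band has multiplicity at least two by Lemma \ref{lem:bands}. So $\F$ has a flip, by Lemmas \ref{lem:three}(1) and \ref{lem:flip}. Thus neither hypothesis holds.
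\end{proof}

\section{The Euler class}\label{sec:euler}

\subsection{Reduction to the transverse case}

\begin{lemma}\label{lem:blowup}
If $\kappa$ lies in a leaf of $\F$, then it is isotopic to a closed transversal of a co-oriented taut foliation with the same Euler class.
\end{lemma}

\begin{proof}
The curve $\kappa$ is essential in its leaf $\ell$, since $[\kappa]\neq0$. The group $\pi_1(\ell)$ is countable and left-orderable, so it acts faithfully on an interval, preserving orientation. Blow up $\ell$ and insert the foliated interval bundle defined by this action \cite{Gab92}. The new foliation is taut, and its plane field is homotopic to that of $\F$. The foliation induced on the vertical annulus over $\kappa$ has non-trivial holonomy, so this annulus contains a closed transversal isotopic to $\kappa$.
\end{proof}

We recall Hu's computation \cite[\S3]{Hu23}. Let $X$ be the knot exterior, with meridian $\mu$ and longitude $\lambda$, and let $N$ be the surgery solid torus. Let $\xi$ be an oriented plane field transverse to $\kappa$. Choose its orientation to agree along $\kappa$ with that of a meridian disc whose boundary is $p\mu+q\lambda$. The radial section along $\partial N$ defines relative Euler classes. These take some value $a$ on the Seifert surface, and the value $1$ on the meridian disc.

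The group $H^2(M)$ is the quotient of $H^2(X,\partial X)\oplus H^2(N,\partial N)=\Z^2$ by the pairs $(h(\lambda),h(p\mu+q\lambda))$ with $h\in H^1(\partial X)$. The map $(a,b)\mapsto aq-b$ identifies this quotient with $\Z/p$, and sends $\PD[\kappa]$ to $\pm1$. Hence
\begin{equation}\label{eq:hu}
e(\xi)=\pm(aq-1)\,\PD[\kappa].
\end{equation}
If $\xi$ is tangent to a taut foliation, then $a\equiv\chi(\Sigma)\pmod 2$ and $|a|\leq 2g-1$ by Thurston's inequality \cite{Thu86}; see \cite[\S5]{Hu23}.

\subsection{An extremal case}
For knots in the $3$-sphere, one value of $a$ can be excluded. This is needed for the slopes with $p=(2g-1)|q|+1$.

\begin{lemma}\label{lem:extreme}
Let $K\subset S^3$ and $p/q>2g-1$. If $\F$ is transverse to $\kappa$, then $a\neq-(2g-1)$.
\end{lemma}

\begin{proof}
Approximate $\F$ by a positive contact structure $\xi$, still transverse to $\kappa$ \cite{Bow16,KR17}. Its contact invariant has non-zero image in reduced Heegaard Floer homology \cite{OS04}; see \cite[Lemma 2.2]{BGHM}.

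By \cite[Theorem 3.2]{BE13}, every admissible transverse surgery on $\kappa$ whose slope is close enough to $p/q$, on the appropriate side, is a Legendrian surgery on a link. Choose such a slope $p'/q'>2g-1$ with $p'$ odd. Let $\xi'$ be the resulting contact structure on $M'=K(p'/q')$. The cobordism map is $U$-equivariant and carries $c^+(\xi')$ to $c^+(\xi)$ \cite{Ghi06}. Therefore $HF_{\rm red}(M',\mathfrak s_{\xi'})\neq0$. The new core $\kappa'$ is transverse to $\xi'$, and the plane field on $X$ is unchanged. So \eqref{eq:hu} gives $c_1(\mathfrak s_{\xi'})=\pm(aq'-1)\PD[\kappa']$, with the same $a$.

The rational surgery formula \cite{OS11} labels the $\mathrm{spin}^c$ structures on $M'$ by $i\in\Z/p'$. Consecutive labels differ by $\pm\PD[\kappa']$, and conjugation is $i\mapsto q'-1-i$; see \cite[\S4]{Wu16}. So the structure labelled $i$ has first Chern class $\pm(2i-q'+1)\PD[\kappa']$. Its reduced Floer homology vanishes unless $i$ has a representative with $q'(1-g)\leq i\leq q'g-1$ \cite[Lemma 2.5]{BGHM}. It follows that
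\[ aq'-1\equiv j \pmod{p'}\qquad\text{for some $j$ with}\quad |j|\leq(2g-1)q'-1,\quad j\equiv q'-1\pmod 2. \]
If $a=-(2g-1)$, then $j+(2g-1)q'+1$ is even and divisible by the odd number $p'$. But it lies between $2$ and $2(2g-1)q'<2p'$, a contradiction.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
After reversing orientation we may assume that $q>0$. By Theorem \ref{thm:core} and Lemma \ref{lem:blowup}, we may assume that $\F$ is transverse to $\kappa$. Now apply \eqref{eq:hu} and Lemma \ref{lem:extreme}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case where $q$ is even is \cite[Theorem 1.3]{BGHM}. If $q$ is odd, the hypotheses give $p>7(2g-1)$. By Theorem \ref{thm:euler}, any co-oriented taut foliation has Euler class $\pm(a|q|-1)\PD[\kappa]$ with $-(2g-3)\leq a\leq 2g-1$. Since $|q|>1$,
\[ 0<\bigl|a|q|-1\bigr|\leq(2g-1)|q|-1<p, \]
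so this class is non-zero.
\end{proof}

For the slopes omitted from Theorem \ref{thm:main} we still have $p>3(2g-1)$. The same proof therefore shows that, for these slopes, a taut foliation with Euler class zero must have a flip.

\begin{proof}[Proof of Corollary \ref{cor:dense}]
The slopes with $p\leq7(2g-1)$ accumulate only at $0$. For any other slope in the set, Theorem \ref{thm:core} and Lemma \ref{lem:blowup} give a taut foliation with Euler class zero which is transverse to the core. Such slopes form a nowhere dense set by \cite[Theorem 1.12(2)]{Hu23}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genusone}]
When $g=1$, Theorem \ref{thm:euler} leaves only $a=1$.
\end{proof}

\end{document}
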